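\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{fact}{Fact}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cut}[1]{\|#1\|_{\infty\to1}}

\title{Only Unit Fractions Work:\\ Relatively Full Subgraphs of Proportional Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subgraph is relatively $q$-full if each of its vertices keeps at least a $q$-fraction of its neighbors. Falgas-Ravry, Markstr\"om and Verstra\"ete proved that every $n$-vertex graph has such a subgraph on $qn+O(1)$ vertices when $1/q$ is an integer, and they asked whether this holds for all $q\le 1/2$. We show that it holds for no other $q\in(0,1)$. Whenever $1/q$ is not an integer, there are graphs of minimum degree at least $n/3$ in which every non-empty relatively $q$-full subgraph has $qn+\Omega(\sqrt n)$ vertices. The order $\sqrt n$ is tight for graphs of linear minimum degree, and the lower bound persists if every vertex may miss its target by a small multiple of $\sqrt n$. As a consequence, the bound on large sparse induced subgraphs that follows from Lov\'asz's partition theorem does not extend beyond unit fractions either.
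\end{abstract}

\section{Introduction}

A group in a network is self-sustaining if each of its members finds a sufficient share of its contacts inside the group. Such groups are the obstacles to contagion in coordination games \citep{Morris}, and they are studied in graph theory as alliances, cohesive sets and relatively full subgraphs. A basic question is how small they can be chosen.

If the required share is $q$, the natural answer is a $q$-fraction of the vertices. In a complete graph nothing smaller works, and in any graph a random $q$-fraction gives every vertex the right share in expectation. The difficulty is to satisfy all members at once. For $q=1/2$ an exchange argument does this. Take a bisection with the fewest crossing edges. If both sides had a clearly dissatisfied vertex, then swapping these two vertices would shrink the cut. \citet{FMV} extended this argument to all unit fractions. They showed that every $n$-vertex graph has a subgraph on $\lfloor n/r\rfloor$, $\lceil n/r\rceil$ or $\lceil n/r\rceil+1$ vertices in which every vertex keeps a $1/r$-fraction of its degree.

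For $q>1/2$ no such statement is possible, as long cycles show. For the remaining values, they posed the following question (Problem~4 in the arXiv version of their paper).
\begin{quote}
Is there a constant $c$ such that, for every $q\in[0,1/2]$, every $n$-vertex graph has a relatively $q$-full subgraph with at least $\lfloor qn\rfloor$ and at most $\lfloor qn\rfloor+c$ vertices?
\end{quote}
We answer it in the negative, for every single $q>0$ that their theorem does not cover.

\paragraph{Model}
Let $G=(V,E)$ be a simple graph with $n$ vertices and adjacency matrix $A$. We write $d(v)$ for the degree of $v$ and $d_S(v)$ for its number of neighbors in $S\subseteq V$. Let $q\in(0,1)$. A subgraph $H$ of $G$ is \emph{relatively $q$-full} if every vertex $v$ of $H$ has degree at least $q\,d(v)$ in $H$. Adding edges to $H$ preserves this property, so it suffices to consider induced subgraphs, which we identify with their vertex sets.

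More generally, a set $S$ is \emph{$q$-full with slack $\lambda$} if
$$d_S(v)\ge q\,d(v)-\lambda\qquad\text{for all }v\in S.$$
Vertices outside $S$ are not constrained. The \emph{$q$-excess} of $G$ is the minimum of $|S|-qn$ over all non-empty sets $S$ that are $q$-full with slack $0$. A \emph{unit fraction} is a number $1/r$ with $r$ a positive integer.

\paragraph{Related Work}
Full subgraphs go back to \citet{ELS}. The relative version was introduced by \citet{FMV}, who used the case $q=1/2$ as a main ingredient in their lower bound for the problem of Erd\H{o}s, {\L}uczak and Spencer. For $q=1/2$ the notion coincides with that of a strong defensive alliance \citep{Fricke}. For general $q$, \citet{FMV} proved that every graph has a relatively $q$-full subgraph on $qn+O(1)$ vertices or a relatively $(1-q)$-full subgraph on $(1-q)n+O(1)$ vertices. We know of no earlier example with unbounded excess for any $q\le1/2$.

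\citet{BanLinial} study $q$-internal partitions, in which one part is relatively $q$-full and the other is relatively $(1-q)$-full. A recent preprint gives regular graphs without such partitions \citep{Internal}. These notions constrain both parts, so their failure does not bound the size of a single relatively $q$-full set. In the complementary direction, a maximum $r$-cut splits any graph into $r$ parts such that every vertex has at most a $1/r$-fraction of its neighbors in its own part \citep{Lovasz}.

Our proof draws on several known techniques. The use of $\pm1$ patterns to produce deviations of order $\sqrt n$ is classical in discrepancy theory \citep{Spencer}. Splitting an inner-product kernel into a linear part and a noise part is standard for random kernel matrices \citep{ChengSinger}. Lemma~\ref{lem:sampling} is a sampling bound in the spirit of \citet{AFKK} and \citet{RV}. Combining a small-ball estimate with a uniform law of large numbers is the method of \citet{KM}.

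\paragraph{Our Contribution}
We determine all $q$ for which the excess is bounded: they are exactly the unit fractions. For every other $q\in(0,1)$ we construct dense graphs in which every non-empty set that is $q$-full with slack $c\sqrt n$ has at least $qn+c\sqrt n$ vertices, where $c=c(q)>0$. Thus the failure is not an effect of rounding $q\,d(v)$ to an integer, and it is not caused by the lower limit $\lfloor qn\rfloor$ in the question. Standard discrepancy bounds show that the order $\sqrt n$ is optimal for graphs of linear minimum degree. Table~\ref{tab:results} summarizes the results.

\begin{table}[h]
\centering
\begin{tabular}{@{}llll@{}}
\toprule
graph class & share $q$ & largest $q$-excess & \\
\midrule
arbitrary & unit fraction & $O(1)$ & \citep{FMV}\\
arbitrary & not a unit fraction & $\Omega(\sqrt n)$ & Thm.~\ref{thm:main}\\
minimum degree $\ge n/3$ & not a unit fraction & $\Theta(\sqrt n)$ & Cor.~\ref{cor:tight}\\
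minimum degree $d\ge2$ & arbitrary & $O\bigl(n\sqrt{(\ln d)/d}\bigr)$ & Thm.~\ref{thm:upper}\\
\bottomrule
\end{tabular}
\caption{Bounds on the excess of $n$-vertex graphs for fixed $q\in(0,1)$.}
\label{tab:results}
\end{table}

The idea of the construction is as follows. Let $k=\lceil1/q\rceil$. Suppose that the vertices came in blocks of size $k$ and that no relatively $q$-full set could contain two vertices of a block. Then only a $1/k$-fraction of these vertices could be used, and $1/k<q$ precisely when $q$ is not a unit fraction. Edges inside a block cannot enforce such a rule, since their effect on a degree is bounded. We enforce it indirectly, through a large set of \emph{sensor} vertices. Every sensor sees a random half of the block vertices. The edges among the sensors force any small relatively $q$-full set to choose its sensors in a way that encodes its choice of block vertices. Each block vertex reads this encoding back through its own degree. This simulates a weighted interaction of strength $\sqrt n$ inside every block, and we are free to design its matrix.

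\section{Preliminaries}\label{sec:prelim}

This section collects the tools for the construction. For a vector $y\in\R^V$ and $U\subseteq V$, let $y_U$ be the restriction of $y$ to $U$ and let $y(U)=\sum_{v\in U}y_v$. We begin by putting the problem in linear form.

\begin{observation}\label{obs:linear}
Let $S\subseteq V$ and $y=\one_S-q\one\in[-1,1]^V$. Then $y(V)=|S|-qn$, and $(Ay)_v=d_S(v)-q\,d(v)$ for every $v\in V$.
\end{observation}

We use three known results. The first combines symmetrization with the contraction principle \citep[Lemma~6.3 and Theorem~4.12]{LT}.

\begin{fact}\label{fact:sym}
Let $Y_1,\dots,Y_N$ be independent bounded random vectors in a finite-dimensional inner product space, let $U$ be a bounded subset of this space, and let $\omega_1,\dots,\omega_N$ be independent uniform signs, independent of the $Y_i$. Then
$$\E\sup_{u\in U}\sum_i|\ip{u}{Y_i}|\le\sup_{u\in U}\sum_i\E|\ip{u}{Y_i}|+4\,\E\sup_{u\in U}\Bigl|\Bigl\langle u,\sum_i\omega_iY_i\Bigr\rangle\Bigr|.$$
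\end{fact}

\begin{fact}[\citealp{Erdos}]\label{fact:LO}
If $\ell$ real numbers have absolute value at least $\varepsilon$, then their sum with independent uniform signs lies in any given open interval of length $2\varepsilon$ with probability at most $\binom{\ell}{\lfloor\ell/2\rfloor}2^{-\ell}\le\ell^{-1/2}$.
\end{fact}

The third is the uniform law of large numbers for half-spaces in $\R^D$, which have VC dimension $D+1$ \citep[Theorem~8.3.23]{Vershynin}.

\begin{fact}\label{fact:VC}
Take $N$ independent samples from a distribution on $\R^D$. Consider the supremum, over all half-spaces, of the absolute difference between the fraction of samples in the half-space and its probability. The expectation of this supremum is at most an absolute constant times $\sqrt{(D+1)/N}$.
\end{fact}

Errors will be measured in the norm
$$\cut{Z}=\max_{\|u\|_\infty\le1}\|Zu\|_1,$$
which is invariant under transposition. The next two lemmas bound it for the two kinds of random matrices that we need.

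\begin{lemma}\label{lem:independent}
Let $Z$ be a symmetric $D\times D$ matrix with zero diagonal whose entries above the diagonal are independent, bounded and of mean zero. If their variances sum to $\Sigma$, then $\E\cut{Z}\le10\sqrt{D\Sigma}$.
\end{lemma}
\begin{proof}
Let $T$ be the upper triangular part of $Z$. Its rows are independent, so Fact~\ref{fact:sym} with $U=[-1,1]^D$ gives
$$\E\cut{T}\le\sum_i\Bigl(\sum_j\E T_{ij}^2\Bigr)^{1/2}+4\sum_j\Bigl(\sum_i\E T_{ij}^2\Bigr)^{1/2}\le5\sqrt{D\Sigma}.$$
The claim follows from $Z=T+T^{\mathsf T}$.
\end{proof}

Let $\Omega$ be a finite set with the uniform distribution. A symmetric function $h\colon\Omega\times\Omega\to\R$ defines the operator $g\mapsto\E_{\beta'}[h(\cdot,\beta')g(\beta')]$ on $L^2(\Omega)$. We denote its norm by $\|h\|_{\mathrm{op}}$, and we set $\|h\|_2^2=\E_{\beta,\beta'}[h(\beta,\beta')^2]$.

\begin{lemma}\label{lem:sampling}
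Let $\beta_1,\dots,\beta_N$ be independent uniform elements of $\Omega$. Let $H_{vw}=h(\beta_v,\beta_w)$ for $v\ne w$, and let $H_{vv}=0$. Then
$$\E\cut{H}\le4N^2\|h\|_{\mathrm{op}}+32N^{3/2}\|h\|_2.$$
\end{lemma}
\begin{proof}
For $I\subseteq[N]$ and $J=[N]\setminus I$, let $H^I$ keep the entries of $H$ in $I\times J$ and be zero elsewhere. The average of $H^I$ over all $I$ is $H/4$. Hence it suffices to show, for fixed $I$, that $\E\cut{H^I}\le N^2\|h\|_{\mathrm{op}}+8N^{3/2}\|h\|_2$.

Write $h_w=h(\cdot,\beta_w)\in L^2(\Omega)$. Conditioned on $(\beta_w)_{w\in J}$, the rows of $H^I$ are independent. We apply Fact~\ref{fact:sym} to them and then remove the conditioning. This yields
$$\E\cut{H^I}\le N\,\E\max_{u\in[-1,1]^J}\Bigl\|\sum_{w\in J}u_wh_w\Bigr\|_{L^2}+4\sum_{w\in J}\E\Bigl|\sum_{v\in I}\omega_vh(\beta_v,\beta_w)\Bigr|.$$
The second term is at most $4N^{3/2}\|h\|_2$. By duality, the maximum in the first term equals the maximum of $\sum_{w\in J}|\ip{g}{h_w}|$ over the unit ball of $L^2(\Omega)$. A second application of Fact~\ref{fact:sym} bounds its expectation by
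$$N\|h\|_{\mathrm{op}}+4\,\E\Bigl\|\sum_{w\in J}\omega_wh_w\Bigr\|_{L^2}\le N\|h\|_{\mathrm{op}}+4\sqrt N\,\|h\|_2.\qedhere$$
\end{proof}

The last lemma of this section provides the interaction inside a block.

\begin{lemma}\label{lem:gadget}
Let $q\in(0,1)$ and let $k\ge2$ be an integer with $(k-1)q<1$. There is a symmetric positive definite $k\times k$ matrix $Q$ with $\sum_{i,l}|Q_{il}|\le1/2$ that has the following property. For every $b\in\{0,1\}^k$ with at least two ones, there is an index $i$ with
$$b_i=1\qquad\text{and}\qquad\bigl(Q^{-1}(b-q\one)\bigr)_i\le-1.$$
\end{lemma}
\begin{proof}
Let $\eta=1-(k-1)q>0$ and $R=\max\{k^2,4/\eta\}$. Define a symmetric matrix $M$ by
$$M_{ii}=R^{-3i},\qquad M_{il}=-R^{1-3\max\{i,l\}}\quad(i\ne l).$$
For $i\ne l$ we have $|M_{il}|/\sqrt{M_{ii}M_{ll}}=R^{1-3|i-l|/2}\le R^{-1/2}\le1/k$. So $M$ becomes strictly diagonally dominant when it is scaled to unit diagonal, and hence it is positive definite.

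Let $y=b-q\one$, and let $i$ be the largest index with $b_i=1$. Some earlier entry of $b$ is also $1$, which gives $\sum_{l<i}y_l\ge1-(i-1)q\ge\eta$. Therefore
$$(My)_i\le-R^{1-3i}\eta+R^{-3i}+kR^{-2-3i}\le R^{-3i}(-4+1+1)\le-R^{-3k}.$$
Now take $Q=(LM)^{-1}$, where $L\ge R^{3k}$ is so large that $\sum_{i,l}|Q_{il}|\le1/2$.
\end{proof}

\section{The Construction}\label{sec:construction}

We now define a random graph and establish the four properties of it that the lower bound uses. Throughout this section and the next, $q\in(0,1)$ is fixed and is not a unit fraction.

\paragraph{Parameters}
Let $k=\lceil1/q\rceil$, so that $(k-1)q<1<kq$. Take $Q$ from Lemma~\ref{lem:gadget} and set
$$\varepsilon=\min\Bigl\{\frac{1}{4\sum_{i,l}|(Q^{-1})_{il}|},\ \frac{kq-1}{6k}\Bigr\},\qquad\theta=\frac{q\,\varepsilon^{3/2}}{32},\qquad\nu_0=\frac{\theta}{4k}.$$
These numbers depend only on $q$. Next, $\gamma\in(0,1/2)$ is sufficiently small in terms of $q$. Finally, $n$ is even and sufficiently large in terms of $q$ and $\gamma$. \emph{Constants hidden in $O(\cdot)$ depend only on $q$, and in particular not on $\gamma$.}

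Put $K=\gamma^{-4}$, and let $\delta_0$ be the probability that a standard Gaussian is at most $-K$. Then $\delta_0\le e^{-K^2/2}\le\gamma^4/4$. Let $\Lambda=\gamma^2/\delta_0$, let $m$ be the largest even integer not exceeding $n/(2\Lambda+k)$, and let $N=(n-km)/2$. Define
$$\nu=\frac{\nu_0}{\sqrt m},\qquad\delta=\Pr\bigl[x_1+\dots+x_m\le-K\sqrt m\,\bigr],$$
where the $x_j$ are independent uniform signs. As $n\to\infty$ we have $N/m\to\Lambda$ and, by the central limit theorem, $\delta\to\delta_0$. Thus, for large $n$,
\begin{equation}\label{eq:parameters}
\nu\le\delta\le\gamma^4/2,\qquad\gamma^2m/2\le\delta N\le2\gamma^2m,\qquad m\le\gamma^2N.
\end{equation}

\paragraph{Edge Probabilities}
Let $X=[m]\times[k]$. We call the sets $\{j\}\times[k]$ \emph{blocks}, and we write $\xi^j\in\R^k$ for the restriction of $\xi\in\R^X$ to the $j$-th block. Let $\bQ$ be the block diagonal matrix with $m$ copies of $Q$. A \emph{label} is an element of $\Omega=\{-1,1\}^X$. For labels $\beta,\beta'$ let
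$$\kappa_j(\beta,\beta')=\ip{\beta^j}{Q\beta'^j}\in[-1/2,1/2].$$
Define $p(\beta,\beta')$ as the probability that $x_1+\dots+x_m\le-K\sqrt m$ when the $x_j$ are independent signs with means $\kappa_j(\beta,\beta')$. This is a symmetric function with values in $[0,1]$. The next lemma shows that it is a constant plus a negative definite bilinear form, up to an error of small operator norm.

\begin{lemma}\label{lem:kernel}
We have $p(\beta,\beta')=\delta-a\ip{\beta}{\bQ\beta'}+h(\beta,\beta')$, where
\begin{equation}\label{eq:a}
\frac{\sqrt m}{2\gamma^2N}\le a\le\frac{\gamma}{\sqrt m},
\end{equation}
$\|h\|_{\mathrm{op}}\le1/m$ and $\|h\|_2^2\le\delta$. Moreover, $\E_{\beta'}\,p(\beta,\beta')=\delta$ for every $\beta$.
\end{lemma}
\begin{proof}
Let $f\colon\{-1,1\}^m\to\{0,1\}$ be the indicator of $\sum_jx_j\le-K\sqrt m$, with Fourier expansion $f(x)=\sum_{T\subseteq[m]}\hat f(T)\prod_{j\in T}x_j$. By independence,
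$$p=\sum_{T\subseteq[m]}\hat f(T)\,\kappa_T,\qquad\text{where }\kappa_T=\prod_{j\in T}\kappa_j.$$
We have $\hat f(\emptyset)=\delta$. For $T\ne\emptyset$ the function $\kappa_T$ has mean zero in each of its arguments, which proves the last claim.

The coefficient $\hat f(T)$ depends only on $|T|$. Let $-a$ be its value on singletons, and let $h=\sum_{|T|\ge2}\hat f(T)\kappa_T$. Then
$$a=-\frac1m\,\E\Bigl[f(x)\sum_jx_j\Bigr]\ge\frac{\delta K}{\sqrt m}.$$
Parseval's identity $\sum_T\hat f(T)^2=\delta$ gives $ma^2\le\delta$. Together with \eqref{eq:parameters}, these two bounds imply \eqref{eq:a}.

For $T\subseteq[m]$, let $\mathcal H_T\subseteq L^2(\Omega)$ be spanned by the orthonormal functions $\beta\mapsto\prod_{j\in T}\beta^j_{i_j}$, where $(i_j)_{j\in T}\in[k]^T$. These spaces are mutually orthogonal. The operator defined by $\kappa_T$ acts on $\mathcal H_T$ with matrix $Q^{\otimes|T|}$ and vanishes on the orthogonal complement. The Frobenius norm of $Q$, and hence its operator norm, is at most $1/2$. Thus
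$$\|h\|_2^2\le\sum_T\hat f(T)^2=\delta\qquad\text{and}\qquad\|h\|_{\mathrm{op}}\le\max_{|T|\ge2}|\hat f(T)|\,2^{-|T|}.$$
If $2\le|T|\le m-2$, then Parseval's identity yields $|\hat f(T)|\le\binom m2^{-1/2}\le2/m$. If $|T|\ge m-1$, then $2^{-|T|}\le1/m$. In both cases $|\hat f(T)|\,2^{-|T|}\le1/m$.
\end{proof}

\paragraph{The Graph}
The vertex set is $V=X\cup W$, where $W=W_1\cup W_2$ and $|W_1|=|W_2|=N$. So $|V|=n$. We call the vertices in $W$ \emph{sensors} and the sets $W_1,W_2$ \emph{sides}. Every sensor $v$ receives an independent uniform label $\beta_v\in\Omega$. Given the labels, the edges are chosen independently as follows.
\begin{itemize}
\item A sensor $v$ is adjacent to $u\in X$ if and only if $\beta_v(u)=1$.
\item Distinct sensors $v,w$ on the same side are adjacent with probability $p(\beta_v,\beta_w)$.
\item Sensors on different sides are adjacent with probability $1-\delta-\nu$.
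\item Distinct vertices of $X$ are adjacent with probability $1/2$.
\end{itemize}

Define the $W\times W$ matrix $B$ by $B_{vw}=\delta-a\ip{\beta_v}{\bQ\beta_w}$ if $v$ and $w$ are on the same side, including the case $v=w$, and by $B_{vw}=1-\delta-\nu$ otherwise. Let $A_W$ and $A_X$ be the adjacency matrices of the subgraphs induced by $W$ and $X$, and set
$$Z=A_W-B,\qquad Z'=A_X-\tfrac12\one\one^{\mathsf T},\qquad g_s=\sum_{v\in W_s}\beta_v\quad(s=1,2).$$

\begin{lemma}\label{lem:properties}
With positive probability, all of the following hold.
\begin{itemize}
\item[\rm(P1)] Every sensor has at most $2\delta N$ neighbors on its own side and at least $(1-3\delta)N$ neighbors on the other side. Every vertex has degree at least $0.9N$.
\item[\rm(P2)] $\cut{Z}=O(\gamma N\sqrt m)$ and $\cut{Z'}=O(m^{3/2})$.
\item[\rm(P3)] $\|g_1\|_2^2+\|g_2\|_2^2=O(Nm)$.
\item[\rm(P4)] Let $s\in\{1,2\}$ and $t\in\R$, and let $\xi\in\R^X$ have at least $\varepsilon m$ coordinates of absolute value at least $\varepsilon$. Then at most $qN/4$ sensors $v\in W_s$ satisfy $|t+\ip{\beta_v}{\xi}|\le\theta\sqrt m$.
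\end{itemize}
\end{lemma}
\begin{proof}
Condition on the label of a sensor. By the last claim of Lemma~\ref{lem:kernel}, its number of neighbors on its own side is binomial with parameters $N-1$ and $\delta$. Its number of neighbors on the other side is binomial with parameters $N$ and $1-\delta-\nu\ge1-2\delta$. The number of sensors adjacent to a vertex of $X$ is binomial with parameters $2N$ and $1/2$. Since $\delta\to\delta_0>0$, Chernoff's bound shows that (P1) holds with probability $1-o(1)$.

For (P2), write $Z$ as the sum of three matrices. The first is $A_W-\E[A_W\mid\text{labels}]$. Given the labels, its entries above the diagonal are independent, and the sum of their variances has expectation at most $N^2\delta+N^2(\delta+\nu)\le3\delta N^2$. By Lemma~\ref{lem:independent}, Jensen's inequality and \eqref{eq:parameters}, its expected norm is $O(N\sqrt{\delta N})=O(\gamma N\sqrt m)$. The second matrix has entries $h(\beta_v,\beta_w)$ for distinct $v,w$ on the same side and is zero elsewhere. By Lemmas~\ref{lem:sampling} and~\ref{lem:kernel}, its expected norm is at most
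$$8N^2/m+64N\sqrt{\delta N}=O(\gamma N\sqrt m).$$
Here we used that $N/m\to\Lambda$, so that $N/m\le\gamma\sqrt m$ for large $n$. The third matrix is the negative of the diagonal of $B$. Its entries have absolute value at most $\delta+am/2\le\gamma\sqrt m$. Altogether, $\E\cut{Z}=O(\gamma N\sqrt m)$. Lemma~\ref{lem:independent} also gives $\E\cut{Z'}=O(m^{3/2})$.

For (P3), we have $\E\|g_s\|_2^2=Nkm$.

For (P4), fix $t$ and $\xi$ as in the statement. A closed interval of length $2\theta\sqrt m$ is covered by at most $2\theta\sqrt m/\varepsilon+1$ open intervals of length $2\varepsilon$. Take a uniform label $\beta$ and condition on its coordinates $u$ with $|\xi_u|<\varepsilon$. Fact~\ref{fact:LO} gives
$$\Pr\bigl[|t+\ip{\beta}{\xi}|\le\theta\sqrt m\,\bigr]\le\frac{2\theta\sqrt m/\varepsilon+1}{\sqrt{\varepsilon m}}=\frac q{16}+\frac1{\sqrt{\varepsilon m}}\le\frac q8.$$
This event is the difference of two nested half-spaces in $\R^X$. Let $D$ be the largest deviation, over both sides and all such differences, between the fraction of labels of a side that lie in the set and the probability of the set. By Fact~\ref{fact:VC} and \eqref{eq:parameters}, $\E D=O(\sqrt{m/N})=O(\gamma)$. Property (P4) holds as soon as $D\le q/8$.

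By Markov's inequality, with probability at least $0.6$ each of the four quantities $\cut{Z}$, $\cut{Z'}$, $\|g_1\|_2^2+\|g_2\|_2^2$ and $D$ is at most ten times its expectation. For small $\gamma$, this event implies (P2), (P3) and (P4).
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We show that the graphs from Section~\ref{sec:construction} have large excess, and then we derive the consequences.

\paragraph{Dense Graphs}
Fix a graph $G$ with the properties (P1)--(P4). The following four lemmas concern a hypothetical non-empty set $S$ that is $q$-full with slack $\gamma\sqrt m$ and satisfies
$$\tau:=|S|-qn\le\gamma\sqrt m.$$
Note that $\tau$ may be negative. Let $S_s=S\cap W_s$ and $y=\one_S-q\one$. By Observation~\ref{obs:linear}, we have $y(V)=\tau$ and
\begin{equation}\label{eq:full}
(Ay)_v\ge-\gamma\sqrt m\qquad\text{for all }v\in S.
\end{equation}
For $s\in\{1,2\}$ define
$$z_s=\sum_{w\in W_s}y_w\beta_w,\qquad\xi_s=\tfrac12y_X-a\bQ z_s,\qquad t_s=\delta\,y(W_s)+(1-\delta-\nu)\,y(W_{3-s})+\tfrac12y(X).$$
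The entry of $A$ for a sensor $v$ and a vertex $u\in X$ is $(1+\beta_v(u))/2$. Substituting $A_W=B+Z$ and $A_X=\frac12\one\one^{\mathsf T}+Z'$, we obtain
\begin{align}
(Ay)_v&=t_s+\ip{\beta_v}{\xi_s}+(Zy_W)_v&&\text{for }v\in W_s,\label{eq:sensor}\\
(Ay)_u&=\tfrac12\tau+\tfrac12(z_1+z_2)_u+(Z'y_X)_u&&\text{for }u\in X.\label{eq:block}
\end{align}
Moreover, since $y(W)=\tau-y(X)$,
\begin{equation}\label{eq:budget}
t_1+t_2=(1-\nu)\tau+\nu\,y(X)\le\gamma\sqrt m+\frac{\nu_0}{\sqrt m}\,y(X).
\end{equation}

We first check that $S$ contains many sensors on both sides.

\begin{lemma}\label{lem:sides}
We have $|S_s|\ge qN/2$ for $s=1,2$.
\end{lemma}
\begin{proof}
By (P1), any vertex of $S$ has at least $0.9qN-\gamma\sqrt m$ neighbors in $S$. For small $\gamma$ this exceeds $|X|=km\le k\gamma^2N$. So $S$ contains a sensor $v$, say $v\in W_1$. Counting the neighbors of $v$ in $S$ and using (P1) again, we get
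$$|S_2|\ge q(1-3\delta)N-\gamma\sqrt m-2\delta N-km\ge qN/2.$$
In particular $S_2\ne\emptyset$, and the same argument bounds $|S_1|$.
\end{proof}

The next lemma is the step that uses the positive definiteness of $Q$.

\begin{lemma}\label{lem:energy}
There is a constant $C=C(q)$ such that, for $s=1,2$,
$$\frac1{|S_s|}\sum_{v\in S_s}\bigl|t_s+\ip{\beta_v}{\xi_s}\bigr|\le t_s+C\gamma\sqrt m.$$
In particular, $t_s\ge-C\gamma\sqrt m$.
\end{lemma}
\begin{proof}
Let $\varphi_v=t_s+\ip{\beta_v}{\xi_s}$. For $v\in S_s$, inequality \eqref{eq:full} and identity \eqref{eq:sensor} give $\varphi_v\ge-\gamma\sqrt m-|(Zy_W)_v|$. Hence
$$|\varphi_v|\le\varphi_v+2\gamma\sqrt m+2|(Zy_W)_v|.$$
Put $\zeta=\sum_{v\in S_s}\beta_v$. Summing over $S_s$ and using (P2) yields
\begin{equation}\label{eq:sum}
\sum_{v\in S_s}|\varphi_v|\le|S_s|\,t_s+\ip{\zeta}{\xi_s}+O(\gamma N\sqrt m).
\end{equation}
Since $z_s=\zeta-qg_s$, we have $\xi_s=\psi-a\bQ\zeta$ with $\psi=\frac12y_X+aq\,\bQ g_s$. As $\bQ$ is positive definite, completing the square gives
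$$\ip{\zeta}{\xi_s}=\ip{\zeta}{\psi}-a\ip{\zeta}{\bQ\zeta}\le\frac{\ip{\psi}{\bQ^{-1}\psi}}{4a}=O\Bigl(\frac ma+a\|g_s\|_2^2\Bigr).$$
By \eqref{eq:a} we have $m/a\le2\gamma^2N\sqrt m$. By \eqref{eq:a} and (P3) we have $a\|g_s\|_2^2=O(\gamma N\sqrt m)$. Thus $\ip{\zeta}{\xi_s}\le O(\gamma N\sqrt m)$. We insert this into \eqref{eq:sum} and divide by $|S_s|\ge qN/2$.
\end{proof}

It follows that most coordinates of $\xi_s$ are small. This is the sense in which the chosen sensors encode $S\cap X$.

\begin{lemma}\label{lem:encode}
For $s=1,2$, fewer than $\varepsilon m$ coordinates of $\xi_s$ have absolute value at least $\varepsilon$.
\end{lemma}
\begin{proof}
Since $y(X)\le km$ and $k\nu_0=\theta/4$, inequality \eqref{eq:budget} gives $t_1+t_2\le(\gamma+\theta/4)\sqrt m$. By Lemma~\ref{lem:energy} we have $t_{3-s}\ge-C\gamma\sqrt m$. Applying that lemma to side $s$, we find that the average of $|t_s+\ip{\beta_v}{\xi_s}|$ over $S_s$ is at most
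$$\bigl(\theta/4+(2C+1)\gamma\bigr)\sqrt m<\tfrac12\theta\sqrt m.$$
Suppose that the claim fails for $s$. By (P4) and Lemma~\ref{lem:sides}, at most $qN/4\le|S_s|/2$ of the terms in this average are at most $\theta\sqrt m$. Then the average is at least $\frac12\theta\sqrt m$, a contradiction.
\end{proof}

Now the vertices of $X$ see the interaction from Lemma~\ref{lem:gadget}, and so few of them can belong to $S$.

\begin{lemma}\label{lem:few}
We have $y(X)\le-(kq-1)m/2$.
\end{lemma}
\begin{proof}
Call a block \emph{clean} if each of its vertices $u$ satisfies
$$|(\xi_1)_u|<\varepsilon,\qquad|(\xi_2)_u|<\varepsilon,\qquad|(Z'y_X)_u|\le\frac1{8a}.$$
By (P2) and \eqref{eq:a}, the third condition fails for at most $8a\cut{Z'}=O(\gamma m)$ vertices, which is at most $\varepsilon m$ for small $\gamma$. Together with Lemma~\ref{lem:encode}, this shows that at most $3\varepsilon m$ blocks are not clean.

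Suppose that a clean block $j$ contains two vertices of $S$. By Lemma~\ref{lem:gadget}, it contains a vertex $u=(j,i)\in S$ with $(Q^{-1}y_X^j)_i\le-1$. The definition of $\xi_s$ gives
$$z_1+z_2=\frac1a\,\bQ^{-1}(y_X-\xi_1-\xi_2).$$
By the choice of $\varepsilon$, we have $|(Q^{-1}(\xi_1^j+\xi_2^j))_i|\le1/2$. Hence $(z_1+z_2)_u\le-1/(2a)$. Now \eqref{eq:block} and \eqref{eq:a} yield
$$(Ay)_u\le\frac{\gamma\sqrt m}2-\frac1{4a}+\frac1{8a}\le\Bigl(\frac\gamma2-\frac1{8\gamma}\Bigr)\sqrt m<-\gamma\sqrt m$$
for small $\gamma$, which contradicts \eqref{eq:full}.

So every clean block contains at most one vertex of $S$, and $|S\cap X|\le m+3k\varepsilon m$. As $3k\varepsilon\le(kq-1)/2$, we conclude that $y(X)=|S\cap X|-kqm\le-(kq-1)m/2$.
\end{proof}

These lemmas combine to give our main result.

\begin{theorem}\label{thm:main}
Let $q\in(0,1)$ be such that $1/q$ is not an integer. There is a constant $c>0$ such that, for every sufficiently large $n$, some $n$-vertex graph of minimum degree at least $n/3$ has the following property. Every non-empty set $S$ with
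$$d_S(v)\ge q\,d(v)-c\sqrt n\qquad\text{for all }v\in S$$
has at least $qn+c\sqrt n$ vertices.
\end{theorem}
\begin{proof}
First let $n$ be even, and let $G$ be a graph given by Lemma~\ref{lem:properties}. For small $\gamma$ we have $n=2N+km\le2.1N$, so the minimum degree is at least $0.9N\ge0.42n$. Suppose that a non-empty set $S$ is $q$-full with slack $\gamma\sqrt m$ and has $|S|\le qn+\gamma\sqrt m$. Lemma~\ref{lem:energy}, inequality \eqref{eq:budget} and Lemma~\ref{lem:few} give
$$-2C\gamma\sqrt m\le t_1+t_2\le\gamma\sqrt m-\tfrac12\nu_0(kq-1)\sqrt m.$$
The numbers $C$ and $\nu_0(kq-1)>0$ depend only on $q$. So this is impossible for sufficiently small $\gamma$, and no such set exists. Fix such a $\gamma$. Since $m/n\to1/(2\Lambda+k)$, there is a constant $c>0$ with $\gamma\sqrt m\ge2c\sqrt{n+1}$ for all large even $n$. This settles the even case.

For $n+1$ vertices, add to $G$ a vertex adjacent to all others. The minimum degree is at least $0.42n\ge(n+1)/3$. Let $S$ be non-empty and $q$-full with slack $c\sqrt{n+1}$ in the new graph. Then $|S|\ge2$, because all degrees are linear in $n$. Removing the new vertex from $S$ leaves a non-empty set that is $q$-full in $G$ with slack $c\sqrt{n+1}+1\le\gamma\sqrt m$. Hence $|S|>qn+\gamma\sqrt m\ge q(n+1)+c\sqrt{n+1}$.
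\end{proof}

\paragraph{General Graphs}
Together with the theorem of \citet{FMV} quoted in the introduction, Theorem~\ref{thm:main} resolves their problem for each value of $q$ separately.

\begin{corollary}\label{cor:dichotomy}
For $q\in(0,1)$, the following are equivalent.
\begin{itemize}
\item[\rm(i)] There is a constant $c_q$ such that every $n$-vertex graph has a relatively $q$-full subgraph with at least $\lfloor qn\rfloor$ and at most $\lfloor qn\rfloor+c_q$ vertices.
\item[\rm(ii)] $q$ is a unit fraction.
\end{itemize}
\end{corollary}

\paragraph{Graphs of Bounded Degree}
If $q=1/r$, then the largest part of a maximum $r$-cut is a set $S$ with $|S|\ge qn$ and $d_S(v)\le q\,d(v)$ for all $v\in S$ \citep{Lovasz}. For all other $q$ this fails by a linear number of vertices, even if a large additive error in the degrees is allowed.

\begin{corollary}\label{cor:lovasz}
Let $q\in(0,1)$ be such that $1/q$ is not an integer. There is a constant $c'>0$ such that, for every sufficiently large $\Delta$, there are arbitrarily large graphs of maximum degree at most $\Delta$ with the following property. Every set $S$ with $d_S(v)\le q\,d(v)+c'\sqrt\Delta$ for all $v\in S$ contains less than a $(q-c'/\sqrt\Delta)$-fraction of the vertices.
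\end{corollary}
\begin{proof}
Let $G$ be the graph on $\Delta$ vertices from Theorem~\ref{thm:main}, let $\Gamma$ be its complement, and put $c'=c/3$. Suppose that a set of at least $q\Delta-c'\sqrt\Delta$ vertices satisfies the degree condition in $\Gamma$. Then so does any subset $S$ of it with $|S|=\lceil q\Delta-c'\sqrt\Delta\rceil$. With degrees taken in $G$, every $v\in S$ has
$$d_S(v)\ge|S|-1-q\bigl(\Delta-1-d(v)\bigr)-c'\sqrt\Delta\ge q\,d(v)-2c'\sqrt\Delta-1\ge q\,d(v)-c\sqrt\Delta.$$
This contradicts Theorem~\ref{thm:main}. Hence $\Gamma$ has the required property, and so does every disjoint union of copies of $\Gamma$.
\end{proof}

\section{Upper Bounds}\label{sec:upper}

To put the lower bound in context, we record what standard rounding arguments give. We use the following consequence of the theorem of \citet{Spencer} and the transference theorem of \citet{LSV}.

\begin{fact}\label{fact:spencer}
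There is an absolute constant $C_0$ such that, for every $0/1$ matrix $M$ with $n$ columns and at most $n+1$ rows and every $\pi\in[0,1]$, some $x\in\{0,1\}^n$ satisfies $\|M(x-\pi\one)\|_\infty\le C_0\sqrt n$.
\end{fact}

\begin{theorem}\label{thm:upper}
Let $q\in(0,1)$. Every $n$-vertex graph of minimum degree $d\ge2$ has a non-empty set $S$ with
$$|S|\le qn+2n\cdot\min\Bigl\{\frac{C_0\sqrt n}{d},\ \sqrt{\frac{\ln d}{d}}\Bigr\}$$
such that every superset of $S$ is relatively $q$-full.
\end{theorem}
\begin{proof}
It suffices to find a set $S$ of this size with $d_S(v)\ge q\,d(v)$ for all $v\in V$. In each of the two cases below we choose a number $\pi>q$. If $\pi\ge1$, then $S=V$ has the claimed size, so we may assume $\pi<1$.

For the first bound, let $\pi=q+C_0\sqrt n/d$. Apply Fact~\ref{fact:spencer} to $A$ with an additional row of ones, and let $S$ be the support of $x$. Then $d_S(v)\ge\pi d(v)-C_0\sqrt n\ge q\,d(v)$ for all $v$, and $|S|\le\pi n+C_0\sqrt n\le qn+2C_0n^{3/2}/d$.

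For the second bound, let $\pi=q+\sqrt{(\ln d)/d}$, and let $T$ contain every vertex independently with probability $\pi$. Obtain $S$ from $T$ by adding all neighbors of every vertex $v$ with $d_T(v)<q\,d(v)$. Then $S$ satisfies the degree condition at every vertex. By Hoeffding's inequality, and since $x\mapsto x\,d^{-2x/d}$ is decreasing for $x\ge d$,
$$\E|S|\le\pi n+\sum_{v\in V}d(v)\,d^{-2d(v)/d}\le\pi n+\frac nd\le qn+2n\sqrt{\frac{\ln d}d}.\qedhere$$
\end{proof}

For linear minimum degree, the bounds of Theorems~\ref{thm:main} and~\ref{thm:upper} match.

\begin{corollary}\label{cor:tight}
Let $q\in(0,1)$ be such that $1/q$ is not an integer, and let $0<\alpha\le1/3$. The largest $q$-excess of an $n$-vertex graph of minimum degree at least $\alpha n$ is $\Theta(\sqrt n)$.
\end{corollary}

\section{Conclusion and Future Work}

Every graph has a relatively $q$-full subgraph on $qn+O(1)$ vertices if and only if $q$ is a unit fraction. So the exchange argument already covers every share for which the statement is true. For all other shares, dense graphs can have excess of order $\sqrt n$, which is as much as general discrepancy bounds allow.

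We have not determined the largest excess over all graphs. For $q\le1/2$, it remains open whether the excess is always $o(n)$. By Theorem~\ref{thm:upper}, a sequence of graphs with linear excess would need bounded minimum degree, whereas our construction relies on an almost complete bipartite graph between the two sides.

Our graphs are random, and the constant $c$ in Theorem~\ref{thm:main} is very small. It would be interesting to find explicit or regular examples, and to understand how the best constant behaves as $q$ approaches a unit fraction.

\end{document}
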